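\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\d}{\,{\rm d}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newcommand{\dist}{\mathop{\mathrm{dist}}}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\OO}{{\cal O}}
\newcommand{\tO}{\widetilde{\cal O}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\proof}{{\noindent \bf Proof:\ }}
\def\QED{\mbox{}\hfill$\Box$}

\begin{document}

\title{Sharp spectral and pseudospectral bounds for large
skew-symmetric perturbations of the harmonic oscillator}
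\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sigma(\eps)$ and $\Psi(\eps)$ be the spectral and pseudospectral
bounds of $H_\eps=-\partial_x^2+x^2+i\eps^{-1}f(x)$ on $L^2(\R)$.
Gallagher, Gallay and Nier showed that $\Psi(\eps)$ is of order
$\eps^{-2/(k+4)}$ when $f$ is a Morse function that behaves like
$|x|^{-k}$ at infinity. We determine $\Psi(\eps)$, up to universal
constants, for every real locally integrable $f$. In their class we
obtain an asymptotic formula for $\Psi(\eps)$, and we prove that
$\Sigma(\eps)$ always lies between multiples of
$(\eps^{-1}\log\eps^{-1})^{2/(k+4)}$ and $\eps^{-2/(k+2)}$. The constant
in the lower bound is optimal for all $k>0$, and the one in the upper
bound for $k>2$. We also prove their conjecture on $\Sigma(\eps)$ for
$f(x)=(1+x^2)^{-k/2}$.
\end{abstract}

\section{Introduction}\label{intro}

A skew-symmetric term is invisible in the energy balance of a dissipative
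equation. It can nevertheless speed up the decay of solutions, by moving
energy to scales where dissipation is stronger. A basic model for this
effect, which comes from the stability theory of viscous vortices
\cite{Vi,GGN}, is the operator
\[
  H_\eps \,=\, -\partial_x^2+x^2+\frac{i}{\eps}f(x)
\]
on $L^2(\R)$, where $\eps>0$ is small and $f$ is real-valued. For the
moment we only assume that $f\in L^1_{\rm loc}(\R)$. On the domain
$\{u\in H^1(\R)\,;\,H_\eps u\in L^2(\R)\}$ the operator is maximal
accretive \cite{Ka2}, and integration by parts with a cutoff gives
\begin{equation}\label{energy}
  \Re\langle H_\eps u,u\rangle \,=\, \|u'\|^2+\|xu\|^2 \,\ge\, \|u\|^2~.
\end{equation}
The decay of $e^{-tH_\eps}$ is measured by
\[
  \Sigma(\eps)=\inf\Re\sigma(H_\eps)~,\qquad
  \Psi(\eps)=\Bigl(\sup_{\lambda\in\R}\|(H_\eps-i\lambda)^{-1}\|\Bigr)^{-1}~,
\]
and one always has $\Sigma(\eps)\ge\Psi(\eps)\ge1$. Gallagher, Gallay and
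Nier \cite{GGN} studied these quantities mainly in the following class.

\begin{hypothesis}\label{hyp}
The function $f\in C^3(\R,\R)$ has only non-degenerate critical points,
and for some $k>0$ one has
$|\partial_x^\ell(f(x)-|x|^{-k})|\le C|x|^{-k-\ell-1}$ for $|x|\ge1$ and
$\ell=0,1,2,3$.
\end{hypothesis}

Their main estimate \cite[Theorem~1.8]{GGN} is that $\Psi(\eps)$ is then
comparable to $\eps^{-2/(k+4)}$. For more general $f$ they gave a lower
bound by the hypocoercive method \cite[Theorem~1.5]{GGN}. For
$f=(1+x^2)^{-k/2}$ they proved a stronger lower bound on $\Sigma(\eps)$
and conjectured its asymptotic expansion.

Several related results have been obtained since. Wei \cite{We} proved that
$\|e^{-tH}\|\le e^{\pi/2-t\Psi}$ for any maximal accretive $H$, and gave a
lower bound on $\Psi$ for $-\partial_x^2+if$ on the circle with $f$ merely
continuous. Arnal and Siegl \cite{AS} computed resolvent asymptotics for
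unbounded complex potentials in terms of the complex Airy operator.
Schenker \cite{Sc} bounded $\Sigma(\eps)$ from below for
$f=(1+|x|^k)^{-1}$, and Semor\'adov\'a and Siegl \cite{SS} constructed the
eigenvalues generated by the maximum of that function. On bounded
domains, the leftmost eigenvalues are described by Henry \cite{Hen} and by
Arnaiz, Bony and Michel \cite{ABM}. These works do not cover the
competition between $x^2$ and the tail of $f$, which governs $H_\eps$.

\medskip
Our first result determines the size of $\Psi(\eps)$ with no assumption on
$f$. Let $F$ be a primitive of $f$. For a bounded interval $I$, write
$[\,\cdot\,]_I$ for the mean over $I$ and set
\[
  \delta(I)^2=\min_{a,b\in\R}\bigl[(F-a-bx)^2\bigr]_I~,\qquad
  E_\eps(I)=\frac1{|I|^2}+[x^2]_I+\frac{\delta(I)^2}{\eps^2}~,\qquad
  \Lambda(\eps)=\inf_I E_\eps(I)~.
\]

\begin{theorem}\label{thm1}
For every real $f\in L^1_{\rm loc}(\R)$ and every $\eps>0$,
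\[
  \tfrac1{40}\,\Lambda(\eps)\,\le\,\Psi(\eps)\,\le\,15\,\Lambda(\eps)~.
\]
\end{theorem}

The quantity $\delta(I)$ is due to Wei, and the lower bound is a localized
version of his estimate on the circle \cite[Section~4]{We}. The upper bound
shows that it loses only a constant, whatever the profile. In particular,
the first time at which $\|e^{-tH_\eps}\|\le1/2$ is comparable to
$\Lambda(\eps)^{-1}$. This follows from Wei's semigroup bound and from
$\Psi(\eps)^{-1}\le\int_0^\infty\|e^{-tH_\eps}\|\d t$.

Theorem~\ref{thm1} also gives the optimal form of
\cite[Theorem~1.5]{GGN}, where the bound
$\Psi(\eps)\ge c\,\eps^{-\nu}/\log(2/\eps)$ is obtained under the
assumptions below together with $f''\in L^\infty$.

\begin{corollary}\label{cor}
Let $f\in C^3(\R,\R)$ with $f'''\in L^\infty(\R)$. Suppose that, for some
$M>0$ and $\nu\in(0,1/2]$,
\begin{equation}\label{hat}
  \|u'\|^2+\|xu\|^2+\eta^{-2}\|f'u\|^2\,\ge\,M\eta^{-2\nu}\|u\|^2
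\end{equation}
for all $u\in C_0^\infty(\R)$ and $\eta\in(0,1]$. Then there is $c>0$ such
that, for all $\eps\in(0,1]$,
\[
  \Psi(\eps)\,\ge\,c\,\eps^{-\nu_*}~,\qquad\hbox{where}\quad
  \nu_*=\frac{2\nu}{\max\{1+2\nu\,,\,2-\nu\}}~.
\]
For each $\nu$ the exponent $\nu_*$ is optimal, even if $f''$ is bounded.
\end{corollary}

Note that $\nu_*>\nu$ unless $\nu=1/2$. Under Hypothesis~\ref{hyp} we can
replace the two-sided estimate by an asymptotic formula. Let
$A=-\partial_s^2+is$ be the complex Airy operator on $L^2(\R)$.

\begin{theorem}\label{thm2}
Under Hypothesis~\ref{hyp}, as $\eps\to0$,
\[
  \Psi(\eps)=c_k\,\eps^{-\frac2{k+4}}+\OO\bigl(\eps^{-\frac1{k+4}}\bigr)~,
  \qquad
  c_k=k^{\frac2{k+4}}\Bigl(\max_{t>0}\,t^{\frac{k+1}{k+4}}\,
  \|(A+t)^{-1}\|\Bigr)^{-1}.
\]
\end{theorem}

We turn to the spectral bound. For general $f$ in this class, \cite{GGN}
gives only $\Sigma\ge\Psi$, and suggests that this should be optimal for
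generic $f$ in a wide class of functions. Under Hypothesis~\ref{hyp} it is
never optimal, but the gain may be only logarithmic. From now on, except in
Section~\ref{proofcor}, we write $\nu=1/(k+2)$. We also set
\[
  \sigma_k=(k+4)\Bigl(\frac{5k}{4\sqrt3\,(k+4)(k+1)^{(k+1)/2}}\Bigr)^{\frac2{k+4}},
  \qquad
  d_k=\frac{k+2}{k}\Bigl(\frac k2\Bigr)^{2\nu}\cos(\pi\nu)~.
\]

\begin{theorem}\label{thm3}
\textbf{i)} For every $f$ satisfying Hypothesis~\ref{hyp}, as $\eps\to0$,
\begin{equation}\label{Sigma}
  (\sigma_k-o(1))\Bigl(\frac{\log(1/\eps)}{\eps}\Bigr)^{\frac2{k+4}}
  \,\le\,\Sigma(\eps)\,\le\,(d_k+o(1))\,\eps^{-\frac2{k+2}}~.
\end{equation}
\textbf{ii)} For every $k>0$ there is a $C^\infty$ function satisfying
Hypothesis~\ref{hyp} for which
$\Sigma(\eps)\sim\sigma_k(\eps^{-1}\log(1/\eps))^{2/(k+4)}$ as $\eps\to0$.
\end{theorem}

The mechanism is as follows. After rescaling, Hypothesis~\ref{hyp} makes the
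potential polynomial up to an error of size $\eps^{5/(k+4)}$. Such an error
creates eigenvalues where it is compensated by the growth
$\exp(\frac43z^{3/2})$ of the Airy resolvent. Logarithmic eigenvalue-free
regions and this growth law are known for smooth semiclassical symbols
\cite{Sj,BM}, and the sensitivity of Airy-type spectra to rough
perturbations was observed in \cite{Re}. The point of Theorem~\ref{thm3} is
the exact threshold, attained by a single $f$ for all small $\eps$.

Our last result proves \cite[Conjecture~5.1]{GGN}. It also shows that the
upper bound in \eqref{Sigma} is attained when $k>2$. We make no claim of
optimality for that bound when $k\le2$, where the finite critical points of
$f$ also compete.

\begin{theorem}\label{thm4}
Let $f(x)=(1+x^2)^{-k/2}$ with $k>0$, and
$D_\eps=\frac{k+2}k(\frac{ik}{2\eps})^{2\nu}-1$. For each $n\in\N$ and small
$\eps$, the operator $H_\eps$ has eigenvalues
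\begin{align*}
  \mu_n(\eps)&=\frac i\eps+(2n+1)\Bigl(\frac{k}{2i\eps}\Bigr)^{1/2}+\OO(1)~,\\
  \nu_n^\pm(\eps)&=D_\eps+(2n+1)\sqrt{k+2}+\OO(\eps^\nu)~,
\end{align*}
where $\nu_n^+$ has an even and $\nu_n^-$ an odd eigenfunction. Moreover,
$\Sigma(\eps)=\Re\mu_0(\eps)$ if $k\le2$, and
$\Sigma(\eps)=\min_\pm\Re\nu_0^\pm(\eps)$ if $k>2$. Hence
\[
  \Sigma(\eps)=\begin{cases}
  \frac12(k/\eps)^{1/2}+\OO(1) & \hbox{if } k\le2~,\\[1mm]
  d_k\,\eps^{-2\nu}+\sqrt{k+2}-1+\OO(\eps^\nu) & \hbox{if } k>2~.
  \end{cases}
\]
\end{theorem}

Eigenvalues of the type $\mu_n$ were obtained in \cite{SS}. What is new here
is the family $\nu_n^\pm$ and the absence of spectrum further to the left.
We follow the strategy of complex deformation and harmonic approximation
proposed in \cite[Section~5]{GGN}.

\medskip
Section~\ref{variational} contains the proofs of Theorem~\ref{thm1} and
Corollary~\ref{cor}. In Section~\ref{resolvent} we locate the quasimodes of
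$H_\eps$ and deduce Theorem~\ref{thm2}. The lower bound in \eqref{Sigma} and
its optimality are treated in Section~\ref{lower}, the upper bound in
Section~\ref{upper}, and Theorem~\ref{thm4} in Section~\ref{example}. Two
auxiliary lemmas are proved in Appendix~\ref{appendix}.

\section{Variational estimates}\label{variational}

For $\lambda\in\R$ we write $L=H_\eps-i\lambda$ and $g=\eps^{-1}f-\lambda$.
Functions in the domain of $L$ have a locally absolutely continuous
derivative.

\subsection{Proof of Theorem~\ref{thm1}}

The lower bound comes from a local inequality. As in \cite{We}, we use the
Riccati equation for $u'/u$.

\begin{lemma}\label{local}
Let $\kappa>0$, and let $I$ be an interval of length $r=(8\kappa)^{-1/2}$
with $E_\eps(I)>40\kappa$. Then every $u$ in the domain of $L$ satisfies
\[
  2\int_I|u|^2\,\le\,\frac1\kappa\int_I\bigl(|u'|^2+x^2|u|^2\bigr)
  +\frac1{\kappa^2}\int_I|Lu|^2~.
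\]
\end{lemma}

\proof Suppose not, and normalize $[|u|^2]_I=1$. Then
$[|u'|^2+x^2|u|^2]_I\le2\kappa$ and $[|Lu|^2]_I\le2\kappa^2$. The oscillation
of $u$ on $I$ is at most $r\sqrt{2\kappa}=1/2$, so $|u|\ge1/2$ on $I$. With
$w=u'/u$, it follows that $[x^2]_I\le8\kappa$ and $[|w|^2]_I\le8\kappa$. Let
$G=\eps^{-1}F-\lambda x$. Since $w'+w^2=x^2+ig-Lu/u$, we have
\[
  (G-\Im w)'\,=\,\Im\bigl(w^2+Lu/u\bigr)~.
\]
The oscillation of $G-\Im w$ on $I$ is thus at most
$r(8+2\sqrt2)\kappa=(2\sqrt2+1)\sqrt\kappa$. Subtracting a suitable constant
from $G$, we get
\[
  \eps^{-1}\delta(I)\,\le\,[|w|^2]_I^{1/2}+(\sqrt2+\tfrac12)\sqrt\kappa
  \,\le\,\sqrt{23\kappa}~.
\]
Hence $E_\eps(I)\le(8+8+23)\kappa$, a contradiction. \QED

\medskip
Tile $\R$ by intervals of length $(8\kappa)^{-1/2}$, and let $\Omega_\kappa$
be the union of the tiles with $E_\eps(I)\le40\kappa$. If $\|u\|=1$ and
$\|Lu\|\le M$, then Lemma~\ref{local} and \eqref{energy} give
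\begin{equation}\label{mass}
  \int_{\R\setminus\Omega_\kappa}|u|^2\,\le\,
  \frac12\Bigl(\frac M\kappa+\frac{M^2}{\kappa^2}\Bigr)~.
\end{equation}
For $\kappa<\Lambda(\eps)/40$ the set $\Omega_\kappa$ is empty, so
$M\ge\kappa$. This proves $\Psi(\eps)\ge\Lambda(\eps)/40$.

For the upper bound, fix $I=[x_1,x_1+r]$ and write $E=E_\eps(I)$,
$\Psi=\Psi(\eps)$. Let $a,b$ realize the minimum in $\delta(I)$. Take
$\lambda=b/\eps$ and $G=(F-a-bx)/\eps$, so that $G'=g$. Let
\begin{equation}\label{sine}
  p(x)=\sqrt{2/r}\,\sin\bigl(\pi(x-x_1)/r\bigr)\,\mathbf 1_I(x)~.
\end{equation}
Then $\|p\|=1$, and
\[
  \|p'\|^2+\|xp\|^2+\|Gp\|^2\le\pi^2E~,\qquad
  \|Gp'\|\le\sqrt2\,\pi\,\frac{\delta(I)}{r\eps}\le\frac{\pi E}{\sqrt2}~.
\]
The function $u=L^{-1}p$ satisfies $\|u\|\le1/\Psi$, and
$\|u'\|^2+\|xu\|^2\le1/\Psi$ by \eqref{energy}. Integrating by parts,
\[
  1=\int(Lu)\,p=\int\bigl(u'(p'-iGp)+x^2up-iGup'\bigr)
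  \,\le\,\pi\Bigl(\frac E\Psi\Bigr)^{1/2}+\frac\pi{\sqrt2}\,\frac E\Psi~.
\]
The right-hand side is less than $1$ if $E/\Psi\le1/15$. Thus $\Psi\le15E$.
\QED

\subsection{Proof of Corollary~\ref{cor}}\label{proofcor}

Fix an interval $I$ of length $r$, and let $E=E_\eps(I)$ and
$m=[f'^2]_I$. Note that $E\ge r^{-2}+r^2/12\ge1/2$. By density,
\eqref{hat} applies to the function \eqref{sine}, and gives
$M\eta^{-2\nu}\le\pi^2E+2m\eta^{-2}$. Choosing $\eta\le1$ by
$M\eta^{-2\nu}=(2\pi^2+2M)E$, we find $m\ge cE^{1-1/\nu}$. Next, apply the
standard interpolation inequality
\[
  [(\varphi'')^2]_I\,\le\,C\bigl([\varphi^2]_I^{1/2}\,
  [(\varphi'''')^2]_I^{1/2}+r^{-4}[\varphi^2]_I\bigr)
\]
to $\varphi=F-a-bx$. As $\delta(I)^2\le\eps^2E$ and $r^{-2}\le E$, we obtain
\[
  cE^{1-1/\nu}\,\le\,m\,\le\,C\bigl(\eps E^{1/2}+\eps^2E^3\bigr)~.
\]
So $E\ge c\,\eps^{-2\nu/(2-\nu)}$ or $E\ge c\,\eps^{-2\nu/(1+2\nu)}$, and
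Theorem~\ref{thm1} gives the lower bound.

For optimality when $\nu=1/2$, take $f=x^2$ and $I=[0,\eps^{1/4}]$. When
$1/3\le\nu<1/2$, take $f$ as in Hypothesis~\ref{hyp} with $k=\nu^{-1}-2$.
Then \eqref{hat} holds by \cite[Lemma~1.7]{GGN}, and $\nu_*=2/(k+4)$.

When $\nu<1/3$, let $\alpha=(1-\nu)/(2\nu)>1$. Take a smooth $F$ equal to
$|x|^{-4\alpha}\sin(|x|^{\alpha+1})$ for large $|x|$, and such that $f=F'$ is a
Morse function. Then $f''$ and $f'''$ are bounded. Intervals $[X,X+1]$ with $X$
large give $\Lambda(\eps)\le C(X^2+\eps^{-2}X^{-8\alpha})$, whence
$\Psi(\eps)\le C\eps^{-2\nu/(2-\nu)}$.

It remains to check \eqref{hat}. Let $I$ have length $r=\eta^\nu$, and let
$x\in I$. For large $|x|$ we can write $f'=\varrho\sin\vartheta$, with
$|\varrho|$ comparable to $|x|^{-2\alpha}$ and $|\vartheta'|$ to $|x|^\alpha$.
Hence $[f'^2]_I\ge c\min\{|x|^{-4\alpha},r^2|x|^{-2\alpha}\}$. For bounded $x$
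the Morse property gives $[f'^2]_I\ge cr^2$. In both cases
$[f'^2]_I\ge cr^{4\alpha}=c\eta^2r^{-2}$ if $|x|\le2/r$. Therefore
$W=x^2+\eta^{-2}f'^2$ satisfies $[W]_I\ge cr^{-2}$ for every such $I$. Now
\[
  \int_I|u|^2\,\le\,2r^2\int_I|u'|^2+2r\min_I|u|^2
  \,\le\,2r^2\int_I|u'|^2+\frac2{[W]_I}\int_IW|u|^2~,
\]
and summing over a tiling of $\R$ yields \eqref{hat}. \QED

\section{Resolvent estimates}\label{resolvent}

In this section and the next, $f$ satisfies Hypothesis~\ref{hyp}, $\eps$ is
small, and
\[
  R\,=\,\eps^{-1/(k+4)}~.
\]
We write $a\lesssim b$, or $a=\tO(b)$, if $|a|\le C(\log R)^Cb$ with $C$
independent of $\eps$. We write $a\approx b$ if $a\lesssim b\lesssim a$. The
first step is to show that quasimodes concentrate near at most two points.

\begin{lemma}\label{conc}
There is $C_1>0$ with the following property. Let $1\le K\le\log R$,
$B=C_1K^{3/2}$, $\lambda\in\R$, and
\[
  Z=\{x\in\R\,;\ R/B\le|x|\le BR\,,\ f(x)=\eps\lambda\}~.
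\]
For small $\eps$, the set $Z$ has at most one point of each sign. If
$\|u\|=1$ and $\|Lu\|\le KR^2$, then $\int_{\dist(x,Z)\le1/2}|u|^2\ge2/3$.
\end{lemma}

\proof If $n\in\{2,3\}$ and $|F^{(n)}|\ge m$ on $I$, then
$\delta(I)\ge cm|I|^n$. To see this, integrate $F-a-bx$ against the $n$-th
derivative of a nonnegative bump function rescaled to $I$. Fix $X_0$ such that
$|f'(x)|\ge\frac k2|x|^{-k-1}$ for $|x|\ge X_0$. This gives the assertion on
$Z$. Since $f$ is a Morse function, short intervals meeting $[-X_0,X_0]$
satisfy $\delta(I)\ge c|I|^3$. The other short intervals satisfy
$\delta(I)\ge c|I|^2|x|^{-k-1}$ for $x\in I$.

Apply \eqref{mass} with $\kappa=4KR^2$. A tile of $\Omega_\kappa$ cannot meet
$[-X_0,X_0]$, since this would force $\kappa\ge c\,\eps^{-1/2}=cR^{2+k/2}$.
So its points satisfy $x^2\le C\kappa$ and
$\eps^{-2}\kappa^{-2}|x|^{-2k-2}\le C\kappa$. If $C_1$ is large, it follows
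that $\Omega_\kappa\subset\Omega:=\{2R/B\le|x|\le BR/2\}$. Thus
$\int_\Omega|u|^2\ge3/4$.

Let $\Omega'=\{x\in\Omega\,;\,\dist(x,Z)>1/2\}$. For $x\in\Omega'$, the
function $g$ has no zero in $[x-\frac12,x+\frac12]$, and $|g'|\gtrsim R^3$
there. Hence $|g|\gtrsim R^3$ on $\Omega'$. The function
$\chi=\sgn(g)(1-2\dist(x,\Omega'))_+$ is Lipschitz, and
\[
  \int_{\Omega'}|g||u|^2\le\int\chi g|u|^2
  =\Im\langle Lu,\chi u\rangle-\Im\int\chi'u'\bar u
  \le\|Lu\|+2\|u'\|\lesssim R^2~.
\]
So $\int_{\Omega'}|u|^2\lesssim R^{-1}$, and the lemma follows. \QED

\medskip
Hypothesis~\ref{hyp} is invariant under reflection, so it suffices to describe
$H_\eps$ near a large point $x_0>0$. Define $\rho>0$ and the variable $s$ by
\begin{equation}\label{rho}
  \rho^3=-\frac{f'(x_0)}\eps=\frac{k}{\eps x_0^{k+1}}\bigl(1+\OO(x_0^{-1})\bigr)~,
  \qquad x=x_0-\frac s\rho~.
\end{equation}
Under the unitary map $u\mapsto v$, $v(s)=\rho^{-1/2}u(x_0-s/\rho)$, the
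operator $H_\eps-x_0^2-if(x_0)/\eps$ becomes $\rho^2(A+q)$, where
\begin{equation}\label{q}
  q(s)=\frac1{\rho^2}\Bigl(x^2-x_0^2+\frac i\eps
  \bigl(f(x)-f(x_0)-f'(x_0)(x-x_0)\bigr)\Bigr)~.
\end{equation}
We recall from \cite[Chapter~14]{He} that $A$ is maximal accretive on
$\{v\in H^2\,;\,sv\in L^2\}$, with compact resolvent and empty spectrum. Thus
$\|sv\|\le C\|Av\|\le C\|(A+t)v\|$ for $t\ge0$. The function
$N(t)=\|(A+t)^{-1}\|$ is continuous on $[0,\infty)$ and $N(t)\le1/t$. So the
maximum defining $c_k$ is attained at some $t_*>0$.

\bigskip\noindent{\bf Proof of Theorem~\ref{thm2}:}
The local comparison with $A$ is in the spirit of \cite{AS}. Let $x_0/R$ stay
in a compact subset of $(0,\infty)$. Then $\rho$ is comparable to $R$, and
$|q(s)|\le C|s|/R$ for $|s|\le\rho$. Put $t=x_0^2/\rho^2$ and
$\lambda=f(x_0)/\eps$. If $u$ is supported in $[x_0-1,x_0+1]$, we therefore have
\begin{equation}\label{compare}
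  \|Lu\|=\bigl(1+\OO(R^{-1})\bigr)\,\rho^2\,\|(A+t)v\|~.
\end{equation}
Moreover, by \eqref{rho},
\begin{equation}\label{scale}
  \frac{\rho^2}{N(t)}=\frac{(x_0^{k+1}\rho^3)^{2/(k+4)}}{t^{(k+1)/(k+4)}N(t)}
  =\frac{k^{2/(k+4)}R^2}{t^{(k+1)/(k+4)}N(t)}\bigl(1+\OO(R^{-1})\bigr)~.
\end{equation}

By continuity we can choose $x_0$, comparable to $R$, so that $t=t_*$. By
compactness there is $v_*$ with $\|v_*\|=1$ and $\|(A+t_*)v_*\|=1/N(t_*)$. Let
$v=\chi(s/\rho)v_*$, where $\chi\in C_0^\infty((-1,1))$ takes values in $[0,1]$
and equals $1$ near $0$. Then $\|v\|\ge1-C/R$ and
$\|(A+t_*)v\|\le1/N(t_*)+C/R$. So \eqref{compare} and \eqref{scale} give
$\Psi(\eps)\le c_kR^2+CR$.

Conversely, take $K=c_k+1$, and choose $\lambda$ and $u$ with $\|u\|=1$ and
$\|Lu\|\le\Psi(\eps)+1\le KR^2$. Let $Z=\{x_j\}_{j\ge1}$ be as in
Lemma~\ref{conc}. Take a partition of unity $\sum_{j\ge0}\chi_j^2=1$, with
uniformly bounded derivatives, such that for $j\ge1$ the function $\chi_j$ is
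supported in $|x-x_j|\le1$ and equals $1$ on $|x-x_j|\le1/2$. Then
\[
  \|L\chi_ju\|\,\ge\,(c_kR^2-CR)\|\chi_ju\|\qquad\hbox{for all }j\ge0~.
\]
For $j\ge1$ this follows from \eqref{compare} and \eqref{scale}. For $j=0$,
Lemma~\ref{conc} gives $\|L\chi_0u\|\ge KR^2\|\chi_0u\|$, because $\chi_0u$
vanishes within distance $1/2$ of $Z$. Finally,
\[
  \Bigl(\sum_j\|L\chi_ju\|^2\Bigr)^{1/2}\le\|Lu\|+C(\|u'\|+\|u\|)
  \le\Psi(\eps)+CR~,
\]
and therefore $\Psi(\eps)\ge c_kR^2-CR$. \QED

\section{Spectral lower bounds}\label{lower}

Let $x_0\approx R$, so that $\rho\approx R$. In the variable $s$ of \eqref{rho},
the equation $H_\eps u=\zeta u$ reads
\begin{equation}\label{ode}
  v''=Qv~,\qquad Q=is-z+q(s)~,\qquad
  z=\rho^{-2}\bigl(\zeta-x_0^2-if(x_0)/\eps\bigr)~.
\end{equation}
Write $q=p+w$, where $p$ is the Taylor polynomial of $q$ of degree $3$ at
$s=0$. By \eqref{q}, the coefficients of $p$ are $\tO(R^{-2})$.
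Hypothesis~\ref{hyp} gives $|f'''(x)-f'''(x_0)|\le Cx_0^{-k-4}$ for
$|x-x_0|\le1$. Hence
\begin{equation}\label{w}
  |w(s)|\lesssim R^{-5}|s|^3\qquad\hbox{on}\quad
  J_+=[0,R^{1/2}]\quad\hbox{and}\quad J_-=[-R^{1/2},0]~.
\end{equation}

\subsection{Comparison with the Airy equation}

The solutions of $\psi''=(is-z)\psi$ that decay as $s\to\pm\infty$ are
\[
  \psi_\pm(s)=\frac{\Ai\bigl(e^{\pm2\pi i/3}(z-is)\bigr)}{\Ai\bigl(e^{\pm2\pi i/3}z\bigr)}~.
\]
Let $\Delta(z)=\psi_-'(0)-\psi_+'(0)$ and $\langle z\rangle=(1+|z|^2)^{1/2}$. The
following facts are proved in Appendix~\ref{appendix}.

\begin{lemma}\label{airy}
For $|\Im z|\le1$ the functions $\psi_\pm$ are well defined,
$|\psi_\pm'(0)|\le C\langle z\rangle^{1/2}$, and for all $n\in\N$
\[
  |\psi_\pm(s)|+|\psi_\pm'(s)|\le C_n\langle z\rangle^{n+1}\langle s\rangle^{-n}
  \qquad\hbox{if }\pm s\ge0~.
\]
In this strip, $\Delta(z)\sim2z^{1/2}\exp(-\frac43z^{3/2})$ as
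$\Re z\to+\infty$. For real $z$ one has
$\Delta(z)\ge c\exp(-\frac43z_+^{3/2})$.
\end{lemma}

We shall need $\Delta(z)$ when it is of size $R^{-5}$, which is much smaller
than $p$. The next lemma shows that $p$ changes $\Delta$ only by a factor
close to $1$. It uses the classical ansatz for uniform expansions at a turning
point, see \cite[Chapter~11]{Ol}.

\begin{lemma}\label{key}
Assume $|\Im z|\le1$ and $|z|\lesssim1$. There are numbers $m_\pm$ and
functions $u_\pm$ on $J_\pm$ such that
\begin{gather*}
  m_\pm=\psi_\pm'(0)+\tO(R^{-2})~,\qquad
  m_--m_+=\Delta(z)\bigl(1+\tO(R^{-2})\bigr)~,\\
  \|\langle s\rangle^4u_\pm\|_{L^2(J_\pm)}\lesssim1~,\qquad
  u_\pm=\psi_\pm+\tO(R^{-2})\quad\hbox{for }0\le\pm s\le1~,
\end{gather*}
and such that every solution of \eqref{ode} on $J_\pm$ satisfies
\begin{equation}\label{green}
  v'(0)-m_\pm v(0)=\mp\int_{J_\pm}w\,u_\pm v\d s+\tO(R^{-6})\,\|v\|_{L^2(J_\pm)}~.
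\end{equation}
\end{lemma}

\proof Let $Q_0=is-z$. If $\psi''=Q_0\psi$ and $U=a\psi+b\psi'$, then
\[
  U''-(Q_0+p)U=(a''+2Q_0b'+ib-pa)\psi+(2a'+b''-pb)\psi'~.
\]
Take $a=a_0+a_1+a_2$ and $b=b_0+b_1+b_2$, where $a_0=1$, $b_0=0$, and for
$n=1,2$
\[
  2a_n'+b_n''=pb_{n-1}~,\qquad a_n''+2Q_0b_n'+ib_n=pa_{n-1}~,\qquad a_n(0)=0~.
\]
Eliminating $a_n$ gives
\[
  -\tfrac12b_n'''+2(is-z)b_n'+ib_n=pa_{n-1}-\tfrac12(pb_{n-1})'~.
\]
The operator on the left maps $s^j$ to $i(2j+1)s^j$ plus terms of lower degree.
It is therefore invertible on polynomials of bounded degree, with an inverse
that is polynomial in $z$. We obtain polynomials $a_n,b_n$ of bounded degree
with coefficients $\tO(R^{-2n})$. The functions $U_\pm=a\psi_\pm+b\psi_\pm'$
satisfy
\begin{equation}\label{residual}
  U_\pm''-(Q_0+p)U_\pm=-p\,(a_2\psi_\pm+b_2\psi_\pm')~.
\end{equation}

The vector $(U_\pm(0),U_\pm'(0))$ is the image of $(1,\psi_\pm'(0))$ under a
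matrix $P=\mathrm{Id}+\tO(R^{-2})$, which is the same for both signs. Thus
$U_\pm(0)=1+\tO(R^{-2})$, and the numbers $m_\pm=U_\pm'(0)/U_\pm(0)$ satisfy
\[
  m_--m_+=\frac{\det P}{U_+(0)U_-(0)}\,\Delta(z)~.
\]
Let $u_\pm=\chi(R^{-1/2}s)U_\pm/U_\pm(0)$, where $\chi\in C_0^\infty((-1,1))$
equals $1$ near $0$. The stated bounds follow from Lemma~\ref{airy}. By the same
lemma and \eqref{residual}, the function $e_\pm=u_\pm''-(Q_0+p)u_\pm$ is
$\tO(R^{-6})$ in $L^2(J_\pm)$. Integrating the identity
$(u_\pm v'-u_\pm'v)'=wu_\pm v-e_\pm v$ over $J_\pm$ gives \eqref{green}. \QED

\subsection{Proof of the lower bound in \eqref{Sigma}}\label{prooflower}

Let $H_\eps u=\zeta u$ with $\|u\|=1$ and $\zeta=M+i\lambda$. We may assume
$M\le R^2\log R$, since otherwise the bound holds. As $\|Lu\|=M$,
Lemma~\ref{conc} provides a point $x_0$, which we may take positive, such that
\[
  x_0\approx R~,\qquad f(x_0)=\eps\lambda~,\qquad
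  \int_{|x-x_0|\le1/2}|u|^2\ge\frac13~.
\]
The number $z=(M-x_0^2)/\rho^2$ is real, and $|z|\lesssim1$.

We first show that the Cauchy data of $u$ at $x_0$ are not small. Since
$\|u\|_{L^\infty}^2\le\|u'\|\lesssim R$, a mass at least $1/6$ lies in a region
$d\le|x-x_0|\le1/2$ with $d\gtrsim R^{-1}$. There $|g|\gtrsim R^2$. Let
$\chi\ge0$ be a cutoff equal to $1$ on $|x-x_0|\le1/2$ and supported in
$|x-x_0|\le1$. Using $(\Im u'\bar u)'=g|u|^2$ on each side of $x_0$, we get
\[
  R^2\lesssim\int\chi|g||u|^2\le2|u(x_0)u'(x_0)|+C\|u'\|~.
\]
As $\|u'\|\lesssim R$, this gives $|v(0)v'(0)|=\rho^{-2}|u(x_0)u'(x_0)|\gtrsim1$.

On the other hand, \eqref{w} and \eqref{green} give
$|v'(0)-m_\pm v(0)|\lesssim R^{-5}$ for both signs. Since $|m_\pm|\lesssim1$, we
deduce first that $|v(0)|\gtrsim1$, and then that $|m_--m_+|\lesssim R^{-5}$.
Hence $\Delta(z)\lesssim R^{-5}$. By Lemma~\ref{airy} and \eqref{rho},
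\begin{equation}\label{threshold}
  \frac{4\eps}{3k}\,x_0^{k+1}(M-x_0^2)_+^{3/2}\,\ge\,(5-o(1))\log R~.
\end{equation}
The left-hand side is largest when $x_0^2=\frac{k+1}{k+4}M$, where it equals
\[
  \frac{4\sqrt3\,\eps}{k}\,(k+1)^{\frac{k+1}2}\Bigl(\frac M{k+4}\Bigr)^{\frac{k+4}2}.
\]
This expression equals $5\log R$ exactly when
$M=M_*:=\sigma_k(\eps^{-1}\log(1/\eps))^{2/(k+4)}$. Thus $M\ge(1-o(1))M_*$. \QED

\subsection{Proof of Theorem~\ref{thm3}, part ii)}

Fix $\varphi\in C_0^\infty((0,1))$ with $\varphi\ge0$ and $\int\varphi=1$, and let
\[
  f(x)=\frac1{(1+x^2)^{k/2}}+\sum_{j\ge j_0}\frac{\ell_j^3}{j^{k+4}}\,
  \varphi\Bigl(\frac{|x|-j}{\ell_j}\Bigr)~,\qquad \ell_j=\frac1{j\log j}~.
\]
The sum and its first three derivatives are $\OO(|x|^{-k-4})$. For large $j_0$,
the function $f$ is smooth and even, $f'<0$ on $(0,\infty)$, and
Hypothesis~\ref{hyp} holds. We must find an eigenvalue with real part
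$(1+o(1))M_*$.

Let $x_0=j$ be an integer nearest to $(\frac{k+1}{k+4}M_*)^{1/2}$. Only the
$j$-th bump meets $J_+\cup J_-$, and it vanishes near $s=0$. On these intervals
we thus have
\[
  w=iw_0+\tO(R^{-6})s^4~,\qquad
  w_0(s)=\frac{\ell_j^3}{\eps\rho^2j^{k+4}}\,\varphi\Bigl(\frac{-s}{\rho\ell_j}\Bigr)\ge0~,
  \qquad\beta:=\int w_0\approx R^{-5}~.
\]
By Lemma~\ref{airy} there is $\mu>0$ with $\Delta(\mu)=\beta$, and
$\frac43\mu^{3/2}\sim5\log R$. By the choice of $x_0$, we also have
$\frac43\rho^{-3}(M_*-x_0^2)^{3/2}\sim5\log R$. Therefore
\begin{equation}\label{mu}
  x_0^2+\rho^2\mu\sim M_*~,\qquad
  \rho\ell_j\mu^{1/2}=\OO(1/\log j)\to0~.
\end{equation}
We let $z=\mu+\tau/(2\mu^{1/2})$ with $\tau\in\C$, $|\tau|\le2$. Then
$\Delta(z)/\beta\to e^{-\tau}$ uniformly in $\tau$.

Consider two nonzero solutions of \eqref{ode}. The first, $v_+$, is defined for
$0\le x\le x_0$ and has zero derivative at $x=0$. The second, $v_-$, is defined
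for $x\ge x_0$ and belongs to $H^2$. Both can be chosen holomorphic in $\tau$.
For $v_-$, solve the coercive Dirichlet problem on $(X,\infty)$ with $X$ large,
and continue the solution.

On $|s|\le2$ we have $|Q+\mu|\le C$. Gronwall's lemma then gives
\begin{equation}\label{gronwall}
  |v_\pm'(s)|^2+\mu|v_\pm(s)|^2\le C\bigl(|v_\pm'(0)|^2+\mu|v_\pm(0)|^2\bigr)~,
  \qquad0\le\pm s\le2~,
\end{equation}
and the same bound holds for $\psi_\pm$. Since $f$ is decreasing,
$\pm\Im Q\ge1$ for $\pm s\ge2$. Also $(\Im v_\pm'\bar v_\pm)'=\Im Q\,|v_\pm|^2$,
and $\Im v_\pm'\bar v_\pm$ vanishes at the far end of each interval. Hence
$\int_{\pm s\ge2}|v_\pm|^2\le|v_\pm v_\pm'|(\pm2)$, and so
$\|v_\pm\|\lesssim|v_\pm(0)|+|v_\pm'(0)|$.

Inserting this in \eqref{green} shows that $v_\pm(0)\ne0$. We normalize
$v_\pm(0)=1$, and find $v_\pm'(0)=m_\pm+o(1)=\OO(\mu^{1/2})$ and
$\|v_\pm\|\lesssim1$. By \eqref{mu} and \eqref{gronwall}, the functions $v_-$,
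$\psi_-$ and $u_-$ are $1+o(1)$ on the support of $w_0$. A second application
of \eqref{green} now gives
\[
  v_-'(0)-v_+'(0)=m_--m_++i\beta(1+o(1))+\tO(R^{-6})
  =\beta\bigl(e^{-\tau}+i+o(1)\bigr)~,
\]
uniformly for $|\tau|\le2$. The left-hand side is holomorphic in $\tau$, and
$e^{-\tau}+i$ vanishes at $\tau=i\pi/2$. By Rouch\'e's theorem, $v_+$ and $v_-$
match at $s=0$ for some $|\tau|\le2$. The even extension of the resulting
solution is an eigenfunction of $H_\eps$. Its eigenvalue has real part
$x_0^2+\rho^2(\mu+o(1))\sim M_*$. \QED

\section{Spectral upper bounds}\label{upper}

We prove the second inequality in \eqref{Sigma}, by the classical device of
detecting eigenvalues through a trace. We use only that $f$ is continuous and
that $|x|^kf(x)\to1$ at infinity. Let $h=\eps^{2\nu}$, $V=x^2+if/\eps$, and
$H_\infty=-\partial_x^2+x^2$.

By the Feynman--Kac formula \cite{Si1}, the kernel of $e^{-tH_\eps}$ is
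dominated by that of $e^{-tH_\infty}$. So $e^{-tH_\eps}$ is a product of two
Hilbert--Schmidt operators, and
\[
  \tr e^{-tH_\eps}=\frac1{\sqrt{4\pi t}}\;\mathbb E\int_\R
  \exp\Bigl(-t\int_0^1V\bigl(x+\sqrt{2t}\,b_\sigma\bigr)\d\sigma\Bigr)\d x~,
\]
where $b$ is a standard Brownian bridge on $[0,1]$. Take $t=\tau h$ with
$\tau>1$ fixed, and substitute
$y=h^{1/2}(x+\sqrt{2t}\int_0^1b_\sigma\d\sigma)$. By Jensen's inequality the
integrand has modulus at most $e^{-\tau y^2}$. For $y\ne0$ it converges to
$\exp(-\tau(y^2+i|y|^{-k}))$ as $\eps\to0$. Therefore
\begin{equation}\label{trace}
  h\tr e^{-\tau hH_\eps}\,\longrightarrow\,
  T(\tau):=\frac1{\sqrt{\pi\tau}}\int_0^\infty e^{-\tau(y^2+iy^{-k})}\d y~.
\end{equation}
Let $\theta=\pi\nu/2$. We may rotate the contour to $y=e^{i\theta}r$, because
$\Re(iy^{-k})\ge0$ for $0\le\arg y\le\theta$. On this ray
$y^2+iy^{-k}=e^{2i\theta}(r^2+r^{-k})$, and
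$\cos(2\theta)\min_r(r^2+r^{-k})=d_k$. Laplace's method gives
$|T(\tau)|\sim c\,\tau^{-1}e^{-d_k\tau}$ as $\tau\to\infty$, with $c>0$.

Let $\lambda_n$ be the eigenvalues of $H_\eps$, repeated according to algebraic
multiplicity. Orthonormalizing the root vectors yields an orthonormal system
$(\phi_n)$ with $\langle H_\eps\phi_n,\phi_n\rangle=\lambda_n$. Thus
$\Re\lambda_n=\langle H_\infty\phi_n,\phi_n\rangle$, and by Jensen's inequality
\[
  \sum_ne^{-h\Re\lambda_n}\le\sum_n\langle e^{-hH_\infty}\phi_n,\phi_n\rangle
  \le\frac1{2\sinh h}\le\frac1{2h}~.
\]
By Lidskii's theorem \cite{Si2}, $\tr e^{-tH_\eps}=\sum_ne^{-t\lambda_n}$. Hence
$h|\tr e^{-\tau hH_\eps}|\le\frac12e^{-(\tau-1)h\Sigma(\eps)}$. With
$S=\limsup_{\eps\to0}h\Sigma(\eps)$, we deduce from \eqref{trace} that
$|T(\tau)|\le\frac12e^{-(\tau-1)S}$. Letting $\tau\to\infty$ gives $S\le d_k$.
This completes the proof of Theorem~\ref{thm3}. \QED

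\section{The analytic example}\label{example}

We use the following form of the harmonic approximation, proved in
Appendix~\ref{appendix}. Related statements appear in \cite{SS,ABM}.

\begin{lemma}\label{harm}
Let $\Re a>0$, $\Re b>0$, and $e_n=(2n+1)a^{1/2}b^{1/2}$. For small $\eta>0$, let
$T_\eta=-a\partial_y^2+W_\eta$ be $m$-sectorial with compact resolvent, on $\R$
or on a half-line with a Dirichlet or Neumann condition. Assume that this
interval contains $\{|y|\le\eta^{-1/3}\}$, and that
$|W_\eta-by^2|\le C\eta\langle y\rangle^4$ there. Assume also that
\[
  \Re\langle T_\eta u,u\rangle\ge c\|u'\|^2+\int U_\eta|u|^2~,\qquad
  U_\eta\ge-C~,\qquad\liminf_{\eta\to0,\,|y|\to\infty}U_\eta(y)\ge\Gamma~,
\]
with $\Gamma\in(0,\infty]$.\\
\textbf{i)} Any sequence $z_\eta\in\sigma(T_\eta)$, $\eta\to0$, with
$\limsup\Re z_\eta<\Gamma$ has a subsequence converging to some $e_n$.\\
\textbf{ii)} If $\Gamma=\infty$, then for small $\eta$ a small fixed disc around
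$e_n$ contains exactly one eigenvalue of $T_\eta$, and it equals
$e_n+\OO(\eta)$.
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{thm4}:}\\[1mm]
\textbf{1) The eigenvalues $\mu_n$.} Consider
$e^{i\pi/4}\eps^{1/2}(H_\eps-i/\eps)$ in the variable $y=\eps^{-1/4}x$. Its
potential is
\[
  W=e^{i\pi/4}\eps y^2+e^{-i\pi/4}\eps^{-1/2}\bigl(1-f(\eps^{1/4}y)\bigr)~,
  \qquad\Re W\ge c\min\{y^2,\eps^{-1/2}\}~.
\]
Lemma~\ref{harm} applies with $a=e^{i\pi/4}$, $b=\frac k2e^{-i\pi/4}$,
$\eta=\eps^{1/2}$ and $\Gamma=\infty$. This gives $\mu_n(\eps)$. It also shows
that $\mu_n(\eps)$ is the only eigenvalue within distance $c\,\eps^{-1/2}$ of its
approximate value.

\medskip\noindent
\textbf{2) Complex dilation.} Let $\theta=\pi\nu/2<\pi/4$. By dilation
analyticity \cite[Section~5]{GGN}, $H_\eps$ has the same spectrum as
\[
  H^\theta=-e^{-2i\theta}\partial_x^2+V~,\qquad
  V(x)=e^{2i\theta}x^2+\frac i\eps(1+e^{2i\theta}x^2)^{-k/2}~.
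\]
Dilations commute with parity, so the same holds on even and on odd functions.
Our angle, twice the one used in \cite{GGN}, satisfies
$ie^{-ik\theta}=e^{2i\theta}$. Consequently
\[
  V(x)+1=e^{2i\theta}\,\Phi(x^2+e^{-2i\theta})~,\qquad
  \Phi(t)=t+\eps^{-1}t^{-k/2}~.
\]
On $(0,\infty)$ the function $\Phi$ has its minimum at $x_*^2$, where
$x_*=(k/(2\eps))^\nu$. One checks that $D_\eps+1=e^{2i\theta}\Phi(x_*^2)$ and
$\Phi''(x_*^2)=(k+2)/(2x_*^2)$. With $y=x-x_*$, Taylor's formula gives
\begin{equation}\label{taylor}
  V-D_\eps=e^{2i\theta}(k+2)y^2+\OO(\eps^\nu\langle y\rangle^3)~,
  \qquad|y|\le x_*/4~.
\end{equation}

We now bound the potential from below. Fix $\phi\in[0,2\theta]$ with
$\phi+2\theta<\pi/2$. The second term of $V$ has modulus at least
$\eps^{-1}(1+x^2)^{-k/2}$, and its argument lies in
$[2\theta,\frac\pi2-c\min\{x^2,1\}]$. Hence
\begin{equation}\label{near}
  \Re(e^{-i\phi}V)\ge c\,\eps^{-1}(1+x^2)^{-k/2}\bigl(\phi+\min\{x^2,1\}\bigr)~.
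\end{equation}
For $1\le x\le\gamma x_*$ the right-hand side is at least $c\gamma^{-k}x_*^2$. We
fix $\gamma\in(0,1)$ so small that this exceeds $|D_\eps|+x_*^2$. For
$x\ge\gamma x_*$ we have $\Phi(x^2+e^{-2i\theta})=\Phi(x^2)+\OO(1)$. Moreover
$\Phi(x^2)-\Phi(x_*^2)\ge y^2$, because $x\mapsto\Phi(x^2)$ has second derivative
at least $2$. Altogether,
\begin{equation}\label{far}
  \Re\bigl(e^{-i\phi}(V-D_\eps)\bigr)\ge c\,y^2-C~,\qquad x\ge1~.
\end{equation}

\noindent
\textbf{3) The eigenvalues $\nu_n^\pm$.} Consider
$e^{-i\phi}(H^\theta-D_\eps)$ on $x>0$, with the Neumann or the Dirichlet
condition. If $k\le2$ we take $\phi>0$. Then \eqref{near} extends \eqref{far} to
$0\le x\le1$, since $\eps^{-1}\gg x_*^2$. If $k>2$ we take $\phi=0$, and we use
half of the kinetic energy in the elementary inequality
\[
  \int_0^1\bigl(|u'|^2+\eps^{-1}x^2|u|^2\bigr)\ge c\,\eps^{-1/2}\int_0^1|u|^2~,
\]
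noting that now $\eps^{-1/2}\gg x_*^2$. In both cases Lemma~\ref{harm} applies
with $U_\eta=cy^2-C$, $\Gamma=\infty$, $\eta=\eps^\nu$, and, by \eqref{taylor},
$a=e^{-i\phi-2i\theta}$ and $b=(k+2)e^{2i\theta-i\phi}$. Part \textbf{ii)} gives
the eigenvalues $\nu_n^\pm(\eps)$.

\medskip\noindent
\textbf{4) The leftmost eigenvalue.} Let $\zeta_\eps$ be an eigenvalue with real
part $\Sigma(\eps)$. If $k>2$, then
$\Re(\zeta_\eps-D_\eps)\le\sqrt{k+2}+o(1)$ by Step~3. As $\phi=0$ in this case,
Lemma~\ref{harm}-\textbf{i)} shows that $\zeta_\eps-D_\eps\to\sqrt{k+2}$. By the
uniqueness in part \textbf{ii)}, $\zeta_\eps$ is $\nu_0^+(\eps)$ or
$\nu_0^-(\eps)$ for small $\eps$.

If $k\le2$, consider $\eps^{1/2}(H^\theta-i/\eps)$ on $\R$ in the variable
$y=\eps^{-1/4}x$. It has the form required in Lemma~\ref{harm}, with
$a=e^{-2i\theta}$, $b=-\frac{ik}2e^{2i\theta}$ and $\eta=\eps^{1/2}$. So
$e_n=(2n+1)(k/2i)^{1/2}$. We take $U_\eta=\eps^{1/2}\Re V$. By \eqref{near} and
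\eqref{far} with $\phi=0$, we have $U_\eta\ge cy^2$ for $|x|\le1$, and
$U_\eta\ge\eps^{1/2}(\Re D_\eps-C)$ for $|x|\ge1$. Thus $\Gamma=\infty$ is
admissible if $k<2$, and $\Gamma=d_2=\sqrt2$ if $k=2$. In either case Step~1
gives
\[
  \limsup_{\eps\to0}\eps^{1/2}\Re\zeta_\eps\le\Re e_0=\tfrac12\sqrt k<\Gamma~.
\]
Hence $\eps^{1/2}(\zeta_\eps-i/\eps)\to e_0$, and $\zeta_\eps=\mu_0(\eps)$ by the
uniqueness in Step~1. \QED

\appendix
\section{Appendix}\label{appendix}

\noindent{\bf Proof of Lemma~\ref{airy}.}
We use the standard properties of $\Ai$ in \cite[Chapter~11]{Ol}. By symmetry it
suffices to treat $\psi_+$. For $s\ge0$ the point $Y=e^{2\pi i/3}(z-is)$ lies in
the half-plane $\Im(e^{-2\pi i/3}Y)\le1$. The zeros of $\Ai$ lie in
$(-\infty,-2)$, so this half-plane contains none of them. Its distant part lies
in the sector $|\arg Y|\le3\pi/4$. With $\xi=\frac23\Re Y^{3/2}$, the
asymptotics of $\Ai$ therefore give
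\[
  c\langle Y\rangle^{-1/4}e^{-\xi}\le|\Ai(Y)|\le C\langle Y\rangle^{-1/4}e^{-\xi}~,
  \qquad|\Ai'(Y)|\le C\langle Y\rangle^{1/4}e^{-\xi}
\]
throughout the half-plane. The derivative
$\partial_s\xi=\Re(e^{i\pi/6}Y^{1/2})$ is bounded below for $0\le s\le1$. It is
nonnegative for $s\ge1$, where $\arg Y\in[-\pi/3,2\pi/3]$. It is at least
$cs^{1/2}$ for $s\ge2|z|+1$. This yields the bounds on $\psi_+$ and $\psi_+'$.

The Wronskian of $\Ai(e^{-2\pi i/3}z)$ and $\Ai(e^{2\pi i/3}z)$ is $1/(2\pi i)$.
Hence
\[
  \Delta(z)=\frac1{2\pi\,\Ai(e^{2\pi i/3}z)\,\Ai(e^{-2\pi i/3}z)}~.
\]
The equivalent of $\Delta$ follows from
$\Ai(Y)\sim(4\pi)^{-1/2}Y^{-1/4}e^{-\frac23Y^{3/2}}$. For real $z$ the
denominator is $2\pi|\Ai(e^{2\pi i/3}z)|^2\le C\exp(\frac43z_+^{3/2})$. \QED

\bigskip\noindent{\bf Proof of Lemma~\ref{harm}.}
The operator $T_0=-a\partial_y^2+by^2$ has compact resolvent, and its eigenvalues
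are the $e_n$, see \cite{Da}. The eigenfunctions $\varphi_n$ are dilated Hermite
functions. They have Gaussian decay and satisfy $\int\varphi_n^2\ne0$, so the
$e_n$ are algebraically simple. Any $L^2$ solution of $T_0u=zu$ lies in the
domain of $T_0$.

\textbf{i)} Normalized eigenfunctions $u_\eta$ are bounded in $H^1$. Along a
subsequence they converge in $L^2_{\rm loc}$ to some $u\in L^2(\R)$. If $u=0$,
the assumptions on $U_\eta$ would give $\liminf\Re z_\eta\ge\Gamma$. So $u\ne0$.
Testing the equation against a function in $C_0^\infty(\R)$ that is not
orthogonal to $u$ shows that $z_\eta$ converges to some $z$. Then $T_0u=zu$, and
so $z=e_n$ for some $n$.

\textbf{ii)} Fix a large real $\kappa$, and extend $(T_\eta+\kappa)^{-1}$ by zero
outside its interval. Let $g_\eta\rightharpoonup g$ weakly in $L^2(\R)$. The
functions $(T_\eta+\kappa)^{-1}g_\eta$ are bounded in $H^1_{\rm loc}$, and they
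are tight because $\Gamma=\infty$. Every limit point solves $(T_0+\kappa)u=g$. So
they converge strongly to $(T_0+\kappa)^{-1}g$. As $(T_0+\kappa)^{-1}$ is compact,
it follows that $(T_\eta+\kappa)^{-1}\to(T_0+\kappa)^{-1}$ in norm.

By \cite[Section~IV.3]{Ka1}, there is exactly one eigenvalue $z_\eta$ near $e_n$.
Moreover $z_\eta\to e_n$, and the normalized eigenfunction $u_\eta$ converges to a
nonzero multiple of $\varphi_n$, up to a phase. Let $\chi_\eta$ be a smooth cutoff
at scale $\eta^{-1/3}$. Then $\|(T_\eta-e_n)\chi_\eta\varphi_n\|\le C\eta$, and
therefore
\[
  (z_\eta-e_n)\int u_\eta\chi_\eta\varphi_n
  =\int u_\eta\,(T_\eta-e_n)(\chi_\eta\varphi_n)=\OO(\eta)~.
\]
The integral on the left stays away from zero, so $z_\eta=e_n+\OO(\eta)$. \QED

\begin{thebibliography}{99}

\bibitem{ABM} V. Arnaiz, J.-F. Bony and L. Michel, Semiclassical Schr\"odinger
operators with purely imaginary potential, arXiv:2607.07301 (2026).

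\bibitem{AS} A. Arnal and P. Siegl, Resolvent estimates for one-dimensional
Schr\"odinger operators with complex potentials, {\em J. Funct. Anal.} {\bf 284}
(2023), arXiv:2203.15938.

\bibitem{BM} W. Bordeaux Montrieux, Estimation de r\'esolvante et construction de
quasimode pr\`es du bord du pseudospectre, preprint (2013).

\bibitem{Da} E. B. Davies, Pseudo-spectra, the harmonic oscillator and complex
resonances, {\em Proc. R. Soc. Lond. A} {\bf 455} (1999), 585--599.

\bibitem{GGN} I. Gallagher, Th. Gallay and F. Nier, Spectral asymptotics for large
skew-symmetric perturbations of the harmonic oscillator, {\em Int. Math. Res.
Not.} (2009), 2147--2199, arXiv:0809.0574.

\bibitem{He} B. Helffer, {\em Spectral Theory and its Applications}, Cambridge
University Press, 2013.

\bibitem{Hen} R. Henry, On the semi-classical analysis of Schr\"odinger operators
with purely imaginary electric potentials in a bounded domain, arXiv:1405.6183
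(2014).

\bibitem{Ka1} T. Kato, {\em Perturbation Theory for Linear Operators}, Springer,
1966.

\bibitem{Ka2} T. Kato, On some Schr\"odinger operators with a singular complex
potential, {\em Ann. Scuola Norm. Sup. Pisa} {\bf 5} (1978), 105--114.

\bibitem{Ol} F. W. J. Olver, {\em Asymptotics and Special Functions}, Academic
Press, 1974.

\bibitem{Re} P. Redparth, Spectral properties of non-self-adjoint operators in the
semi-classical regime, arXiv:math/0003044 (2000).

\bibitem{Sc} J. H. Schenker, Estimating complex eigenvalues of non-self adjoint
Schr\"odinger operators via complex dilations, {\em Math. Res. Lett.} {\bf 18}
(2011), arXiv:1007.3552.

\bibitem{SS} I. Semor\'adov\'a and P. Siegl, Diverging eigenvalues in domain
truncations of Schr\"odinger operators with complex potentials, {\em SIAM J. Math.
Anal.} {\bf 54} (2022), arXiv:2107.10557.

\bibitem{Si1} B. Simon, {\em Functional Integration and Quantum Physics}, Academic
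Press, 1979.

\bibitem{Si2} B. Simon, {\em Trace Ideals and Their Applications}, 2nd ed.,
American Mathematical Society, 2005.

\bibitem{Sj} J. Sj\"ostrand, Resolvent estimates for non-selfadjoint operators via
semigroups, in {\em Around the Research of Vladimir Maz'ya III}, Springer, 2010.

\bibitem{Vi} C. Villani, Hypocoercive diffusion operators, in {\em Proceedings of
the International Congress of Mathematicians, Madrid 2006}, Vol. III.

\bibitem{We} D. Wei, Diffusion and mixing in fluid flow via the resolvent estimate,
{\em Sci. China Math.} {\bf 64} (2021), arXiv:1811.11904.

\end{thebibliography}

\end{document}
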